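\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Short proofs of decomposition theorems for frames]{Short proofs of decomposition theorems for frames related to the Feichtinger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{42C15, 46C05, 54E52}

\keywords{Baire category, Bessel sequence, Feichtinger Conjecture, frame sequence, $\omega$-independence, Riesz basic sequence}

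\begin{abstract}
We give short proofs of three theorems of Casazza, Kutyniok, Speegle, and Tremain. The first says that the Feichtinger Conjecture is equivalent to its version with frame sequences in place of Riesz basic sequences. We obtain it directly by passing from $f_i$ to $f_i\oplus e_i/i$, without any decomposition theorem. The second splits a linearly independent Bessel sequence into two parts that are $\omega$-independent for $\ell_2$-sequences. The third splits a Bessel sequence into two parts that are close to sequences with a finite orthogonal decomposition. For these two we show that a generic partition, in the sense of Baire category, has the required property.
\end{abstract}

\maketitle

\section{Introduction}

The Kadison--Singer Problem \cite{KS59} was solved by Marcus, Spielman, and Srivastava \cite{MSS15}, after it had been translated into the languages of many fields \cite{CT06,CFTW06}. Its translation into frame theory is the Feichtinger Conjecture. While the problem was open, Casazza, Kutyniok, Speegle, and Tremain \cite{CKST08} reduced this conjecture to a formally weaker one, and proved two partition theorems along the way. The purpose of this note is to simplify the proofs of all three results. We begin with the terminology needed to state them.

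A countable family $\{f_i\}_{i\in I}$ in a separable Hilbert space $\cH$ is a \emph{Bessel sequence} with bound $B$ if $\sum_i|\langle g,f_i\rangle|^2\le B\norm{g}^2$ for all $g\in\cH$. Equivalently, the \emph{synthesis operator}
\[
T:\ell_2(I)\to\cH,\qquad Tc=\sum_{i\in I}c_if_i,
\]
is well defined and $\norm{T}^2\le B$. Its adjoint is $T^*g=\{\langle g,f_i\rangle\}_{i\in I}$. A Bessel sequence is called
\begin{itemize}
\item a \emph{frame} if $T^*$ is bounded below on $\cH$, and a \emph{frame sequence} if $T^*$ is bounded below on the closed span of the $f_i$;
\item a \emph{Riesz basic sequence} with lower bound $A>0$ if $\norm{Tc}^2\ge A\norm{c}^2$ for all $c\in\ell_2(I)$;
\item \emph{$\omega$-independent for $\ell_2$-sequences}, or briefly \emph{$\ell_2$-independent}, if $T$ is injective;
\item \emph{bounded} if $\inf_i\norm{f_i}>0$, and \emph{unit norm} if $\norm{f_i}=1$ for all $i$.
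\end{itemize}
Unions and partitions of a sequence always refer to its index set.

The following two statements range over all separable Hilbert spaces. Both are now known to be true, but we keep their traditional names.

\begin{conjecture}[Feichtinger Conjecture]\label{FC}
Each bounded frame splits into finitely many Riesz basic sequences.
\end{conjecture}

\begin{conjecture}\label{FS}
Each unit norm Bessel sequence splits into finitely many frame sequences.
\end{conjecture}

The two main results of \cite{CKST08} are as follows.

\begin{theorem}\label{main1}
Conjectures \ref{FC} and \ref{FS} imply each other.
\end{theorem}

\begin{theorem}\label{main2}
If every finite subfamily of a Bessel sequence is linearly independent, then the sequence can be partitioned into two $\ell_2$-independent subsequences.
\end{theorem}

In \cite{CKST08}, Theorem \ref{main2} is stated for unit norm sequences, and the results are proved in a chain. An inductive blocking construction first gives the Decomposition Theorem (Theorem \ref{decomp} below). The construction is then adjusted to the lower Riesz bounds of the initial segments, and a tail estimate gives Theorem \ref{main2}. Finally, Theorem \ref{main1} is deduced from Theorem \ref{main2} and a partition into linearly independent sets from \cite{CCLV05}, which rests on the Rado--Horn theorem.

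Today Theorem \ref{main1} also follows from the truth of Conjecture \ref{FC}, for which see \cite{MSS15,BCMS19} and the recent approaches to Kadison--Singer in \cite{AS26,EJ26}. That route passes through a much harder theorem, and it does not give the number two in Theorem \ref{main2}. Other reductions of the conjecture, to reproducing kernels and to separated sequences, appear in \cite{LP10,CFT11}. We know of no earlier simplification of the arguments of \cite{CKST08}, and none of the results just mentioned is used in our proofs of the three theorems.

Our proof of Theorem \ref{main1} bypasses the whole chain. There is no need to partition a sequence into independent pieces, because $\{f_i\oplus e_i/i\}_{i\in\NN}$ is already $\ell_2$-independent, and the added components are eventually too small to destroy a lower Riesz bound. A variant shows that the two conjectures require exactly the same number of pieces (Proposition \ref{count}). For Theorem \ref{main2} we observe that the index sets of $\ell_2$-dependent subsequences form a meager subset of the Cantor set. This takes neither an induction nor an estimate, although it does not exhibit the partition explicitly. The same principle replaces the induction in the Decomposition Theorem and yields one partition that serves for every $\epsilon$.

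The tools are classical. Forming direct sums is a familiar device in work on the Kadison--Singer Problem; see, for instance, \cite{CFTW06}. Lemma \ref{riesz} is standard and is also used in \cite{CKST08}. Lemma \ref{baire} is a standard consequence of Baire's theorem, and the link between category and blocking into intervals is known from Talagrand's work \cite{Tal80}. The finite rank bound and the block orthogonalization in the proof of Theorem \ref{decomp} are taken from \cite{CKST08}.

Section \ref{sec_basic} contains the remaining definitions and the two lemmas. Section \ref{sec_decomp} treats the Decomposition Theorem. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec_proofs}, which does not depend on Section \ref{sec_decomp}.

\section{Definitions and basic results}\label{sec_basic}

We write $\spa$ for the closed linear span and $\{e_i\}_{i\in I}$ for the standard basis of $\ell_2(I)$. The next two notions come from \cite{CKST08}.

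\begin{definition}
A sequence $\{f_i\}_{i\in I}$ is an \emph{$\epsilon$-perturbation} of $\{g_i\}_{i\in I}$ if each $f_i$ lies in $\spa\{g_k\}_{k\in I}$ and $\sum_{i\in I}\norm{f_i-g_i}^2\le\epsilon$.
\end{definition}

\begin{definition}
A \emph{finite orthogonal decomposition} of $\{g_i\}_{i\in I}$ is a partition of $I$ into finite, possibly empty, sets $J_0,J_1,\dots$ such that the spaces $\spa\{g_i\}_{i\in J_k}$ are mutually orthogonal.
\end{definition}

The first lemma is all that is needed for Theorem \ref{main1}.

\begin{lemma}\label{riesz}
A Bessel sequence is a Riesz basic sequence if and only if it is an $\ell_2$-independent frame sequence.
\end{lemma}

\begin{proof}
Regard $T$ as an operator into $\spa\{f_i\}_{i\in I}$, so that it has dense range. A bounded operator is invertible exactly when it is bounded below and has dense range. Hence $T$ is bounded below if and only if $T$ is invertible, if and only if $T^*$ is invertible, if and only if $T^*$ is bounded below and $\ker T=\{0\}$.
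\end{proof}

For the other two theorems, identify the power set $\cP(\NN)$ with the compact metrizable space $\{0,1\}^{\NN}$. Thus $J_n\to J$ means that, for each $i$, the sets $J_n$ eventually agree with $J$ at $i$.

\begin{lemma}\label{baire}
Given countably many open subsets of $\cP(\NN)$, each containing all finite sets, there is a partition $\NN=I_1\cup I_2$ such that $I_1$ and $I_2$ belong to all of them.
\end{lemma}

\begin{proof}
The finite sets are dense in $\cP(\NN)$, so the given open sets are dense. Their images under the homeomorphism $J\mapsto\NN\setminus J$ are open and dense too. By Baire's theorem some $I_1$ lies in all the given sets and all their images. Take $I_2=\NN\setminus I_1$.
\end{proof}

\section{The Decomposition Theorem}\label{sec_decomp}

The following statement contains \cite[Theorem 3.1]{CKST08}, where the vectors have unit norm and $\epsilon$ is fixed before the partition is chosen.

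\begin{theorem}[Decomposition Theorem]\label{decomp}
For each Bessel sequence $\{f_i\}_{i\in I}$ there is a partition $I=I_1\cup I_2$ with the following property. For $J\in\{I_1,I_2\}$ and every $\epsilon>0$, the sequence $\{f_i\}_{i\in J}$ is an $\epsilon$-perturbation of a sequence $\{g_i\}_{i\in J}$ that has the same closed span and admits a finite orthogonal decomposition.
\end{theorem}

\begin{proof}
For finite $I$ take $g_i=f_i$. So let $I=\NN$, and let $P_n$ be the orthogonal projection onto $\spa\{f_i\}_{i\le n}$. Summing the Bessel inequality over an orthonormal basis of this space gives $\sum_i\norm{P_nf_i}^2<\infty$. Therefore
\[
\varphi_n(J)=\sum_{i\in J,\ i>n}\norm{P_nf_i}^2
\]
is a continuous function on $\cP(\NN)$. For $m\in\NN$, the set
\[
\cU_m=\{J:\varphi_n(J)<1/m\text{ for some }n\ge m\}
\]
is thus open, and it contains every finite set. Lemma \ref{baire} gives a partition such that $\liminf_n\varphi_n(J)=0$ for $J=I_1$ and $J=I_2$.

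Fix one of these sets $J$ and $\epsilon>0$, and choose $0=n_0<n_1<\cdots$ with $\sum_{k\ge1}\varphi_{n_k}(J)\le\epsilon$. Let $Q_k$ be the orthogonal projection onto $V_k=\spa\{f_i:i\in J,\ i\le n_k\}$, where $V_0=\{0\}$, and put
\[
g_i=f_i-Q_kf_i\qquad\text{for } i\in J_k:=J\cap(n_k,n_{k+1}],\quad k\ge 0.
\]
Then $\spa\{g_i\}_{i\in J_k}=V_{k+1}\ominus V_k$. These spaces are mutually orthogonal, and together they span $\spa\{f_i\}_{i\in J}$. Since $Q_0=0$ and $Q_k\le P_{n_k}$ for $k\ge1$,
\[
\sum_{i\in J}\norm{f_i-g_i}^2=\sum_{k\ge1}\sum_{i\in J_k}\norm{Q_kf_i}^2\le\sum_{k\ge1}\varphi_{n_k}(J)\le\epsilon.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec_proofs}

The two proofs are independent of each other. We start with Theorem \ref{main2}.

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
The finite case is trivial, so let $I=\NN$. For $k,m\in\NN$, let $\cD_{k,m}$ consist of those $J\subset\NN$ that contain the support of some $c\in\ell_2$ with
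\begin{equation}\label{witness}
Tc=0,\qquad c_k=1,\qquad\norm{c}\le m.
\end{equation}
Every nonzero vector in $\ker T$ has a multiple satisfying \eqref{witness} for some $k$ and $m$. Hence $\{f_i\}_{i\in J}$ is $\ell_2$-independent whenever $J$ lies in no $\cD_{k,m}$.

By hypothesis, no finite set belongs to $\cD_{k,m}$. Moreover, $\cD_{k,m}$ is closed. Indeed, suppose that $J_n\to J$ and that $c^{(n)}$ is supported in $J_n$ and satisfies \eqref{witness}. A subsequence of the $c^{(n)}$ converges weakly, and its limit $c$ again satisfies \eqref{witness}. If $i\notin J$, then $i\notin J_n$ for large $n$, so $c_i=0$. Thus $J\in\cD_{k,m}$.

Now apply Lemma \ref{baire} to the open sets $\cP(\NN)\setminus\cD_{k,m}$.
\end{proof}

\begin{remark}
It is proved in \cite{CCLV05} that each unit norm Bessel sequence is a finite union of linearly independent sequences. As in \cite{CKST08}, applying Theorem \ref{main2} to each of these shows that it is a finite union of $\ell_2$-independent sequences. We do not use this corollary.
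\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
Assume Conjecture \ref{FC}. A unit norm Bessel sequence becomes a bounded frame when an orthonormal basis is adjoined. Split this frame into finitely many Riesz basic sequences and delete the adjoined vectors. The remaining pieces are Riesz basic sequences, hence frame sequences by Lemma \ref{riesz}.

Conversely, assume Conjecture \ref{FS}, and let $\{f_i\}_{i\in I}$ be a bounded frame for $\cH$. A single nonzero vector is a Riesz basic sequence, so we may suppose that $I=\NN$. Put
\[
g_i=f_i\oplus\frac{e_i}{i}\in\cH\oplus\ell_2.
\]
For every $c\in\ell_2$,
\begin{equation}\label{key}
\Big\|\sum_ic_ig_i\Big\|^2=\Big\|\sum_ic_if_i\Big\|^2+\sum_i\frac{|c_i|^2}{i^2}.
\end{equation}
Hence $\{g_i\}_{i\in\NN}$ is an $\ell_2$-independent Bessel sequence. The norms $\norm{g_i}$ lie between two positive constants, so normalizing the $g_i$ affects neither the Bessel property nor the frame sequence property of any subfamily. By Conjecture \ref{FS}, therefore, $\NN$ is a union of sets $J_1,\dots,J_r$ such that each $\{g_i\}_{i\in J_s}$ is a frame sequence. By Lemma \ref{riesz}, each is a Riesz basic sequence.

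Let $A>0$ be a common lower Riesz bound, and choose $N$ with $N^{-2}<A$. If $c$ is supported in $J_s\cap[N,\infty)$, then \eqref{key} gives
\[
\Big\|\sum_ic_if_i\Big\|^2\ge\big(A-N^{-2}\big)\sum_i|c_i|^2.
\]
So the $r$ sets $J_s\cap[N,\infty)$, together with the singletons $\{1\},\dots,\{N-1\}$, split $\{f_i\}_{i\in\NN}$ into Riesz basic sequences.
\end{proof}

The singletons can be avoided by using infinitely many copies of the sequence. This gives a quantitative form of Theorem \ref{main1}, which is not a formal consequence of the truth of the two conjectures.

\begin{proposition}\label{count}
Fix $B\ge1$ and $r\in\NN$. Every unit norm Bessel sequence with bound $B$ splits into $r$ frame sequences if and only if every such sequence splits into $r$ Riesz basic sequences.
\end{proposition}

\begin{proof}
The ``if'' part follows from Lemma \ref{riesz}. For the other part, let $\{f_i\}_{i\in I}$ be a unit norm Bessel sequence with bound $B$ and synthesis operator $T$. Let $\cK$ be the orthogonal sum of countably many copies of $\cH\oplus\ell_2(I)$, and place
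\[
g_{i,n}=\sqrt{1-1/n}\,f_i\oplus\sqrt{1/n}\,e_i
\]
in the $n$th copy. For $c\in\ell_2(I\times\NN)$, writing $c^{(n)}=\{c_{i,n}\}_{i\in I}$, we have
\begin{equation}\label{copies}
\Big\|\sum_{i,n}c_{i,n}g_{i,n}\Big\|^2=\sum_n\Big[\Big(1-\frac1n\Big)\|Tc^{(n)}\|^2+\frac1n\|c^{(n)}\|^2\Big].
\end{equation}
Thus $\{g_{i,n}\}$ is an $\ell_2$-independent unit norm Bessel sequence in $\cK$ with bound $B$. By the hypothesis and Lemma \ref{riesz}, it splits into $r$ Riesz basic sequences, with a common lower bound $A>0$. Fix $n>1/A$ and restrict the partition to $I\times\{n\}$, which we identify with $I$. By \eqref{copies}, every $a\in\ell_2(I)$ supported in one of the $r$ resulting sets satisfies $\norm{Ta}^2\ge(A-1/n)\norm{a}^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS26}
E. Akbas and S. Sra, \emph{Boolean small-ball inequalities for discrepancy theory}, arXiv:2609.20785 (2026).

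\bibitem{BCMS19}
M. Bownik, P. G. Casazza, A. W. Marcus, and D. Speegle, \emph{Improved bounds in Weaver and Feichtinger conjectures}, J. Reine Angew. Math. \textbf{749} (2019), 267--293.

\bibitem{CCLV05}
P. G. Casazza, O. Christensen, A. M. Lindner, and R. Vershynin, \emph{Frames and the Feichtinger conjecture}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1025--1033.

\bibitem{CFTW06}
P. G. Casazza, M. Fickus, J. C. Tremain, and E. Weber, \emph{The Kadison--Singer problem in mathematics and engineering: a detailed account}, Contemp. Math. \textbf{414} (2006), 299--355.

\bibitem{CKST08}
P. G. Casazza, G. Kutyniok, D. Speegle, and J. C. Tremain, \emph{A decomposition theorem for frames and the Feichtinger Conjecture}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2043--2053; arXiv:math/0702216.

\bibitem{CT06}
P. G. Casazza and J. C. Tremain, \emph{The Kadison--Singer problem in mathematics and engineering}, Proc. Natl. Acad. Sci. USA \textbf{103} (2006), 2032--2039.

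\bibitem{CFT11}
I. Chalendar, E. Fricain, and D. Timotin, \emph{A short note on the Feichtinger Conjecture}, arXiv:1106.3408 (2011).

\bibitem{EJ26}
E. Ezeunala and H. Jiang, \emph{Kadison--Singer in deterministic polynomial time}, arXiv:2609.17266 (2026).

\bibitem{KS59}
R. V. Kadison and I. M. Singer, \emph{Extensions of pure states}, Amer. J. Math. \textbf{81} (1959), 383--400.

\bibitem{LP10}
S. Lata and V. I. Paulsen, \emph{The Feichtinger conjecture and reproducing kernel Hilbert spaces}, arXiv:1004.1415 (2010).

\bibitem{MSS15}
A. W. Marcus, D. A. Spielman, and N. Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. (2) \textbf{182} (2015), 327--350.

\bibitem{Tal80}
M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\end{thebibliography}

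\end{document}
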